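\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\defe}{\operatorname{def}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title[Circle coverings with a margin]{Thinnest circle coverings with a margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A covering of the plane by unit discs has margin $\mu$ if the hole left by removing any one disc fits in a disc of radius $1-\mu$. A.~Bezdek and W.~Kuperberg asked for the thinnest such covering and found it among lattices. It has been conjectured that, for small margins, their lattice is optimal among all coverings.

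We prove this conjecture: for $0<\mu\le\frac18$ a triangular lattice is a thinnest covering with margin $\mu$, and it is the only periodic one. We also show that no lattice is optimal for $\mu\ge0.53$. In particular, the square lattice, which solves the lattice problem on an interval of margins, never solves the unrestricted problem.
\vskip5pt
\noindent\textsc{Keywords:} Circle covering; Covering with a margin; Triangular lattice; Delaunay triangulation.
\vskip5pt
\noindent\textsc{AMS subject classifications:} 52C15, 52C05, 05C10.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The covering problem asks how to cover the plane with as few unit discs per unit area as possible. By a theorem of Kershner \cite{Ke}, the least density is $2\pi/\sqrt{27}$, and it is attained by a triangular lattice. Much less is known if the covering is required to survive the loss of any one disc, that is, if every point has to be covered twice. The best lattice then has density $4\pi/\sqrt{27}=2.418\ldots$ \cite{Bl}, but Danzer \cite{Da} found a thinner non-lattice arrangement, and the lower bound of G.~Fejes T\'oth \cite{GFT} does not match it.

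In 1997 A.~Bezdek and W.~Kuperberg \cite{BK} introduced a family of problems joining these two. A covering by unit discs has \emph{margin} $\mu\in[0,1]$ if, whenever one disc is removed, the uncovered set is contained in some disc of radius $\rho=1-\mu$. The position of the smaller disc is free. They determined the thinnest \emph{lattice} covering for every margin. It is triangular for $\mu\le0.56408\ldots$, it is square from there up to $\mu=0.78608\ldots$, and for larger margins it is the thinnest lattice double covering. Danzer's example shows that lattices cannot be optimal for all margins. They are conjectured to be optimal for all sufficiently small ones; see the section ``Covering with a margin'' of the survey \cite{FFK}. To our knowledge, the minimal density had not been determined for any $\mu>0$.

Here we prove the conjecture, with an explicit range. For $0<\mu\le\frac18$, every covering with margin $\mu$ has density at least
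\[
\frac{8\pi}{\sqrt3\,\big(\sqrt3\rho+\sqrt{4-\rho^2}\big)^2}\,,
\]
which is the density of the optimal triangular lattice (Theorem \ref{main}). Moreover, a covering with this density is close to that lattice around almost all of its centres, and it coincides with the lattice if it is periodic (Theorem \ref{rigid}). In the opposite direction, we show that for every $\mu\ge0.53$ some covering is thinner than all lattice coverings (Theorem \ref{nonlattice}). This range contains the whole square phase of \cite{BK} and the end of the triangular one. We do not decide whether lattices are optimal for $\frac18<\mu<0.53$.

Kershner's theorem can be proved by bounding the area of each Delaunay triangle \cite{LFT}. For positive margins such a bound is not sharp: the smaller discs may be displaced, and a single triangle may then be larger than those of the optimal lattice. We bound instead the area of the \emph{star} of a centre, namely the union of the Delaunay triangles around it. The stars cover the plane three times. Each of them is a polygon whose vertices are the neighbours of the centre, so the centre itself can be deleted and replaced by that of the smaller disc. The main difficulties are that the hole may be disconnected and that some neighbours may not contribute to its boundary. We show that, in all cases, the star splits into a single polygon controlled by the smaller disc and some triangles of circumradius at most one.

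The polygon is obtained from the conflict region of a weighted point, a standard tool in the incremental construction of regular triangulations \cite{ES}. The use of Euler's formula to average over the number of sides goes back to L.~Fejes T\'oth \cite{LFT}. We arrange it as a decomposition into a bulk term, a boundary term and nonnegative defects, as is done for bond energies in \cite{DLF,DNP}.

Section \ref{prelim} recalls what we need about Delaunay triangulations. In Section \ref{problem} we set up the problem and compare lattice and non-lattice coverings. Section \ref{small} contains the proof of the conjecture and the rigidity result. The trigonometric estimates are proved in Appendix \ref{aux}.

\section{Preliminaries on Delaunay triangulations}\label{prelim}

We write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, $B_r:=B(0,r)$, and $|E|$ for the area of a set $E$. Triangles are closed. The circumcentre and the circumradius of a triangle $T$ are denoted by $c_T$ and $R_T$. The largest area of a triangle contained in a unit disc is
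\[
\lambda:=\frac{3\sqrt3}{4}=1.2990\ldots
\]

\begin{lemma}\label{triangle}
Let $T$ be a triangle with $R_T\le1$. Then $T$ is covered by the unit discs centred at its vertices. If $T$ has a side of length $s$, then
\begin{equation}\label{side}
|T|\le\frac s2\Big(1+\sqrt{1-s^2/4}\Big)\le\lambda,
\end{equation}
and the second inequality is strict unless $s=\sqrt3$.
\end{lemma}

\begin{proof}
If $q=\sum_j t_jz_j$ is a convex combination of the vertices, then
\[
\sum_jt_j|q-z_j|^2=R_T^2-|q-c_T|^2\le1,
\]
so $|q-z_j|\le1$ for some $j$. The height over a side of length $s$ is at most $R_T+\sqrt{R_T^2-s^2/4}$, which gives the first inequality in \eqref{side}. For $s=2\sin\varphi$ with $\varphi\in[0,\frac\pi2]$, the middle term equals $\sin\varphi\,(1+\cos\varphi)$, which attains its maximum $\lambda$ only at $\varphi=\frac\pi3$.
\end{proof}

Let $X\subset\R^2$ be locally finite, with $\dist(\cdot,X)$ bounded. A \emph{Delaunay triangulation} of $X$ is an edge-to-edge triangulation $\T$ of the plane, with vertex set $X$, such that no point of $X$ lies strictly inside the circumcircle of a triangle of $\T$. The Delaunay cells of $X$ are the convex hulls of the sets $X\cap\Gamma$, where $\Gamma$ is a circle through at least three points of $X$ that encloses no point of $X$. These cells tile the plane, and triangulating each of them by diagonals, in any way, gives a Delaunay triangulation. If $X$ is invariant under a lattice of translations, the diagonals can be chosen so that $\T$ is invariant as well.

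For $x\in X$ we denote by $d(x)$ the degree of $x$ in $\T$, and by $P(x)$ its \emph{star}, that is, the union of the triangles with vertex $x$. This is a simple polygon with $d(x)$ sides, where consecutive sides may be collinear. Its interior is star-shaped with respect to $x$.

\begin{lemma}\label{deletion}
For every $x\in X$ there is a Delaunay triangulation $\T'$ of $X\setminus\{x\}$ that contains all the triangles of $\T$ not having $x$ as a vertex. The remaining triangles of $\T'$ triangulate $P(x)$ by diagonals, and their number is $d(x)-2$.
\end{lemma}

\begin{proof}
The circumcircle of a triangle not having $x$ as a vertex encloses no point of $X\setminus\{x\}$. Hence each such triangle is spanned by three vertices of a Delaunay cell of $X\setminus\{x\}$. It suffices to extend, in every cell, the resulting non-crossing diagonals to a triangulation. The new triangles fill $P(x)$, and the only points of $X\setminus\{x\}$ in $P(x)$ are its $d(x)$ vertices.
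\end{proof}

For a triangle $T$ and a point $w$ we set
\[
\ell_T(w):=R_T^2-|w-c_T|^2.
\]
The next lemma is a form of the well-known fact that conflict regions are star-shaped.

\begin{lemma}\label{starshaped}
Fix a Delaunay triangulation, a point $w\in\R^2$ and $\tau\in\R$. The set
\[
O(w,\tau):=\{q\in\R^2:\ \ell_T(w)>\tau\text{ for every triangle $T$ containing }q\}
\]
is open, and it contains the segment $[w,q]$ whenever it contains $q$.
\end{lemma}

\begin{proof}
The complement of $O(w,\tau)$ is a locally finite union of triangles, so it is closed. Given two triangles $T,T'$, the function $\ell_{T'}-\ell_T$ is affine. By the Delaunay property it is nonpositive at the vertices of $T$, hence on $T$; in the same way it is nonnegative on $T'$. Let $q\in O(w,\tau)\cap T$, and let $T'$ contain a point $q'\ne q$ of $[w,q]$. Then $\ell_{T'}-\ell_T$ is nonpositive at $q$ and nonnegative at $q'$, so it is nonnegative at $w$. Thus $\ell_{T'}(w)\ge\ell_T(w)>\tau$.
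\end{proof}

\section{The covering problem}\label{problem}

In this section we define the problem, recall its solution among lattices, and show that lattices are not optimal for large margins. Throughout the paper
\[
\mu\in[0,1],\qquad\rho:=1-\mu .
\]

\subsection{Coverings with a margin and their density}

We describe a family of closed unit discs by the set $X$ of its centres and by the number $m(x)\ge1$ of discs centred at each $x\in X$. We set
\[
N(t):=\sum_{x\in X\cap B_t}m(x).
\]
The \emph{lower density} of the family is $\liminf_{t\to\infty}N(t)/t^2$; it is called the \emph{density} if the limit exists. We only consider families for which $N(t)$ is always finite, since all the others have infinite density. A family is \emph{periodic} if it is invariant under two independent translations.

\begin{definition}
A family of unit discs is a \emph{covering with margin $\mu$} if it covers $\R^2$ and, for each of its discs, the set of points not covered by the other discs is contained in a closed disc of radius $\rho$.
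\end{definition}

\subsection{Lattice coverings}

We set
\begin{equation}\label{defa}
a:=\frac{\sqrt3\rho+\sqrt{4-\rho^2}}{2},\qquad\vartheta_\triangle(\mu):=\frac{2\pi}{\sqrt3\,a^2}.
\end{equation}
Then $a^2-\sqrt3a\rho+\rho^2=1$ and $1\le a\le\sqrt3$, with $a<\sqrt3$ if $\mu>0$.

\begin{lemma}\label{lattice}
The unit discs centred at the points of the triangular lattice with spacing $a$ form a covering with margin $\mu$ and density $\vartheta_\triangle(\mu)$.
\end{lemma}

\begin{proof}
The lattice has determinant $\frac{\sqrt3}2a^2$, which gives the density. Its triangles have circumradius at most one. By Lemma \ref{triangle} the discs cover the plane, and the hole left by removing $B_1$ lies in the hexagon spanned by the six neighbours of the origin. Let $q$ be a point of this hexagon with $|q|\ge\rho$, and let $z$ be a neighbour making an angle at most $\frac\pi6$ with $q$. Then
\[
|q-z|^2\le|q|^2-\sqrt3a|q|+a^2 .
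\]
The right-hand side is convex in $|q|\in[\rho,a]$, and its values at the endpoints are $1$ and $(2-\sqrt3)a^2<1$. Hence $q\in B(z,1)$, and the hole is contained in $B_\rho$.
\end{proof}

The result of \cite{BK} states that the largest determinant of a lattice giving a covering with margin $\mu$ is
\begin{equation}\label{AL}
A_L(\mu)=\max\Big\{\frac{\sqrt3}{2}a^2,\ \ 1+\rho\sqrt{2-\rho^2},\ \ \frac{3\sqrt3}{4}\Big\}.
\end{equation}
The three terms correspond to the triangular lattice, the square lattice and the thinnest lattice double covering. We use \eqref{AL} only in the next subsection.

\subsection{Non-lattice coverings for large margins}

\begin{theorem}\label{nonlattice}
For every $\mu\in[0.53,1]$ there is a covering with margin $\mu$ whose density is smaller than $\pi/A_L(\mu)$, the least density of a lattice covering with margin $\mu$.
\end{theorem}

\begin{proof}
If $\rho\le0.23$, then $A_L(\mu)<1.33$. Danzer \cite{Da} constructed a double covering by unit discs with density $2.347\ldots<\pi/1.33$, and a double covering has every margin. We may therefore assume that $0.23\le\rho\le0.47$.

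\emph{Step 1: the covering.} We set
\[
u:=\frac{\sqrt5}{2}\rho,\qquad v:=\sqrt{2-u^2},\qquad \xi:=\frac54\rho,\qquad\eta:=\frac{\sqrt{15}}{4}\rho,
\]
\[
b=(b_1,b_2):=\frac14\big(\sqrt5u+\sqrt3v,\ \sqrt3u+\sqrt5v\big).
\]
We have $b_1-\xi=\frac14(\sqrt3v-\sqrt5u)>0$ and $b_2-\eta=\frac14(\sqrt5v-\sqrt3u)>0$. Since $u^2+v^2=2$, it follows that
\begin{equation}\label{unit}
|b-(\xi,0)|=|b-(0,\eta)|=1;
\end{equation}
in particular $b_1,b_2\le1$. Let
\[
\Lambda:=2b_1\Z\times2b_2\Z,\qquad x_0:=(\xi-1,0),\qquad X:=(b+\Lambda)\cup(x_0+\Lambda).
\]

The vertices of the rectangle $Q:=[-b_1,b_1]\times[-b_2,b_2]$ belong to $X$. By \eqref{unit} and by convexity, their discs cover all of $Q$ outside the rhombus with vertices $(\pm\xi,0)$, $(0,\pm\eta)$. This rhombus lies in $B(x_0,1)$, because $0<\xi<1$ and $(1-\xi)^2+\eta^2=1-\frac52\rho(1-\rho)$. Translating by $\Lambda$, we see that the unit discs centred at $X$ cover the plane.

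\emph{Step 2: the margin.} A point reflection exchanges the two cosets forming $X$, so it suffices to remove the disc centred at $x_0$. All the translates of $Q$ other than $Q$ remain covered. Set
\[
y:=\Big(-\frac\rho4,0\Big),\qquad x_1:=x_0+(2b_1,0)=\Big(\frac{\sqrt3}2v-1+\frac52\rho,\ 0\Big).
\]
We show that the hole lies in $B(y,\rho)$. This disc contains $(-\xi,0)$ and $(0,\pm\eta)$, hence the left half of the rhombus. By symmetry it remains to treat $Q^+:=[0,b_1]\times[0,b_2]$.

We claim that there is a point $w=(w_1,w_2)\in(0,\xi)\times(0,\eta)$ with
\begin{equation}\label{w}
w\in B(y,\rho)\cap B(b,1)\cap B(x_1,1).
\end{equation}
If $\rho\le0.4$, we take $w=\frac12(\xi,\eta)$. Then $|w-y|=\rho$, $|w-b|\le1$ by \eqref{unit}, and
\[
|w-x_1|^2=\Big(\frac{\sqrt3}2v-1+\frac{15}8\rho\Big)^2+\frac{15}{64}\rho^2<0.87 .
\]
If $0.4<\rho\le0.47$, we take $w=(0.7\rho,0.3\rho)$. Then $|w-y|^2=0.9925\rho^2$ and
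\begin{align*}
|w-b|^2&\le1+0.141\rho v-0.585\rho^2<1,\\
|w-x_1|^2&=\Big(\frac{\sqrt3}2v-1+1.8\rho\Big)^2+0.09\rho^2<0.99 .
\end{align*}
Both expressions for $|w-x_1|^2$ increase with $\rho$, since $v>1.3$ and $dv/d\rho>-\frac12$. They therefore need to be evaluated only at $\rho=0.4$ and $\rho=0.47$, respectively. This proves \eqref{w}.

The rectangle $Q^+$ is the union of the following three polygons, each of which has all its vertices in the indicated disc:
\begin{itemize}
\item $(0,0)$, $(w_1,0)$, $w$, $(0,\eta)$, in $B(y,\rho)$;
\item $(w_1,0)$, $(\xi,0)$, $w$, in $B(x_1,1)$;
\item $(0,\eta)$, $w$, $(\xi,0)$, $(b_1,0)$, $b$, $(0,b_2)$, in $B(b,1)$.
\end{itemize}
Hence the covering has margin $\mu$.

\emph{Step 3: the density.} The area per disc is
\[
A:=2b_1b_2=\frac{\sqrt{15}}4+uv,
\]
and we have to show that $A>A_L(\mu)$. The function $h(s):=\sqrt{s(2-s)}$ is concave, and $\rho^2=\frac45u^2$ with $0.257<u<0.526$. Therefore
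\[
uv-\rho\sqrt{2-\rho^2}=h(u^2)-h(\rho^2)\ge\frac{u^2}{5}h'(u^2)\ge\frac{u(1-u^2)}{5\sqrt2}>0.033>1-\frac{\sqrt{15}}4 .
\]
Thus $A>1+\rho\sqrt{2-\rho^2}>1.3>\frac{3\sqrt3}4$. Finally, $\sqrt{4-\rho^2}\le2-\rho^2/4$ gives
\[
\frac{\sqrt3}2a^2\le\frac{\sqrt3}2\Big(1+\sqrt3\rho+\frac{\rho^2}2-\frac{\sqrt3}8\rho^3\Big)=:g(\rho).
\]
On $[0,0.47]$ the function $g$ is convex, while the expression for $A$ is concave in $\rho$. At $\rho=0$ we have $A>0.96>g$, and at $\rho=0.47$ we have $A>1.658>1.648>g$. Hence $A>g$ on the whole interval.
\end{proof}

\section{Triangular minimizers for $\mu\le\frac18$}\label{small}

Throughout this section we fix $0<\mu\le\frac18$, a covering with margin $\mu$, and a Delaunay triangulation $\T$ of its set of centres $X$. Every circumcentre is covered, so
\begin{equation}\label{Rone}
R_T\le1\qquad\text{for every }T\in\T .
\end{equation}
In particular, all the edges have length at most $2$. We denote by
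\[
\Phi:=\frac{3\sqrt3}{2}a^2
\]
the area of the regular hexagon with side $a$. Since $a$ increases with $\rho$, and $a=1.65699\ldots$ for $\rho=\frac78$, we have
\begin{equation}\label{Phi}
5\lambda+0.6<7.13<\Phi<6\lambda,\qquad\vartheta_\triangle(\mu)=\frac{3\pi}{\Phi}.
\end{equation}

\subsection{Geometric properties of a hole}

Let $x\in X$ satisfy $m(x)=1$. We write $P=P(x)$, $d=d(x)$, and
\[
H:=\{q\in\R^2:\ \dist(q,X\setminus\{x\})>1\}.
\]
The hole $H$ is open. It is contained in $B(x,1)$ and in some disc of radius $\rho$. Although $H$ need not be connected and $P$ need not be convex, the following holds.

\begin{lemma}\label{hull}
We have $\conv H\subset\Int P$.
\end{lemma}

\begin{proof}
By \eqref{Rone} and Lemma \ref{triangle}, $H$ misses all the triangles of $\T$ that do not have $x$ as a vertex. Hence $H\subset\Int P$.

Let $q_1,q_2\in H$ and $\Delta:=\conv\{x,q_1,q_2\}$. Both $x$ and $\frac12(q_1+q_2)$ belong to $B(q_1,1)\cap B(q_2,1)$, so $\Delta\subset B(q_1,1)\cup B(q_2,1)$. These two discs contain no point of $X\setminus\{x\}$. Thus $\Delta$ contains no vertex of $P$. A segment that meets $\Delta$ and has both endpoints outside $\Delta$ must meet $[x,q_1]\cup[x,q_2]$, and this set lies in $\Int P$. It follows that no side of $P$ meets $\Delta$, whence $\Delta\subset\Int P$.

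Finally, every point of $\conv H$ belongs to $\conv\{q_1,q_2,q_3\}$ for some $q_1,q_2,q_3\in H$, and this set is covered by the triangles $\conv\{x,q_i,q_j\}$.
\end{proof}

Let $\T'$ be given by Lemma \ref{deletion}. We call a triangle $T\in\T'$ \emph{inner} if $T\subset P$, and \emph{large} if $R_T>1$. By \eqref{Rone} every large triangle is inner, and by the Delaunay property its circumcentre belongs to $H$.

\begin{proposition}\label{structure}
Assume that there is a large triangle. Then there are a point $y$ and a simple polygon $\Pi\subset P$ with $k\ge3$ sides such that:
\begin{itemize}
\item[(i)] $\Pi$ is the union of $k-2$ inner triangles, which include all the large ones;
\item[(ii)] $B(y,\rho)\cap B(z,1)\cap B(z',1)\ne\emptyset$ for every side $[z,z']$ of $\Pi$.
\end{itemize}
\end{proposition}

\begin{proof}
The set $C:=\conv H$ is nonempty, open and convex. Choose $y$ with $H\subset B(y,\rho)$. Projecting $y$ onto $\overline C$ does not increase its distance from any point of $H$, so we may assume that $y\in\overline C$. We call $T\in\T'$ \emph{marked} if
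\begin{equation}\label{marked}
|c_T-y|^2-\rho^2<R_T^2-1,
\end{equation}
that is, if $\ell_T(y)>1-\rho^2$. Every large triangle is marked, since its circumcentre lies in $B(y,\rho)$. With the notation of Lemma \ref{starshaped} applied to $\T'$, we set
\[
O:=O(y,1-\rho^2),\qquad\Omega:=O\cap\Int P .
\]
Thus a point belongs to $\Omega$ exactly when all the triangles containing it are marked and inner.

\emph{Step 1: one component of $\Omega$ contains the interiors of all the large triangles.}
Let $T$ be large. As $\ell_T(c_T)=R_T^2>1$, the set $O(c_T,1)$ contains $\Int T$. By Lemma \ref{starshaped}, it is connected and contains $c_T$. Every triangle $T'$ meeting it satisfies $R_{T'}^2\ge\ell_{T'}(c_T)>1$, so it is large. Therefore $O(c_T,1)\subset\Omega$, and $\Int T$ lies in the same component of $\Omega$ as the point $c_T\in O\cap C$.

By Lemma \ref{hull} we have $O\cap C\subset\Omega$, so it suffices to show that $O\cap C$ is connected. By Lemma \ref{starshaped}, $O$ contains an open disc $U$ centred at $y$. For $q\in O\cap C$, the segment $[y,q]$ lies in $O$ and, except possibly for $y$, in $C$. Hence $q$ is joined, within $O\cap C$, to the convex set $U\cap C$. This proves the claim.

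\emph{Step 2: definition of $\Pi$.}
The set $\Omega$ contains no vertex of $\T'$. Its components therefore correspond to the maximal families of marked inner triangles that are connected through common edges. Let $\Pi$ be the union of the family containing the large triangles. The adjacency graph of the inner triangles is a tree, and this family is a subtree. Hence $\Pi$ is a simple polygon triangulated by diagonals, and (i) follows.

\emph{Step 3: proof of (ii).}
Let $[z,z']$ be a side of $\Pi$, and let $T\subset\Pi$ and $T'\not\subset\Pi$ be the two triangles of $\T'$ containing it. Both $c_T$ and $c_{T'}$ have $z$ and $z'$ as nearest points of $X\setminus\{x\}$. Since Voronoi cells are convex, the same holds for every point of $I:=[c_T,c_{T'}]$. A point of $I$ outside $B(z,1)$ thus belongs to $H$, and so $I$ is the union of the closed sets
\[
I_1:=I\cap B(y,\rho),\qquad I_2:=I\cap B(z,1)=I\cap B(z',1).
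\]
The triangle $T'$ is not large, so $c_{T'}\in I_2$. Moreover $c_T\in I_1$: if $T$ is large this holds because $c_T\in H$, and otherwise it follows from \eqref{marked}. As $I$ is connected, $I_1\cap I_2\ne\emptyset$.
\end{proof}

\subsection{The defect of a star}

For every $x\in X$ we define
\begin{equation}\label{defect}
\defe(x):=m(x)\,\Phi+\lambda\,(d(x)-6)-|P(x)| .
\end{equation}

\begin{definition}
Let $\varepsilon>0$. A centre $x\in X$ is \emph{$\varepsilon$-regular} if $m(x)=1$, $d(x)=6$, and the consecutive vertices of $P(x)$ lie within distance $\varepsilon$ of those of a regular hexagon with side $a$.
\end{definition}

The next result uses Lemma \ref{fan}, which is proved in Appendix \ref{aux}.

\begin{proposition}\label{positive}
We have $\defe(x)\ge0$ for every $x\in X$. Moreover, for every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $\mu$, such that $x$ is $\varepsilon$-regular whenever $\defe(x)<\delta$.
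\end{proposition}

\begin{proof}
Write $d=d(x)$ and $P=P(x)$. If $m(x)\ge2$, then \eqref{Rone} gives $|P|\le\lambda d$, so that $\defe(x)\ge2\Phi-6\lambda>0.6$ by \eqref{Phi}. If $m(x)=1$ and there is no large triangle, then $|P|\le\lambda(d-2)$, so that $\defe(x)\ge\Phi-4\lambda>0.6$.

In the remaining case let $y$, $\Pi$ and $k$ be given by Proposition \ref{structure}. There are $d-k$ inner triangles not contained in $\Pi$, and hence
\begin{equation}\label{split}
\defe(x)=\big[\Phi+\lambda(k-6)-|\Pi|\big]+\sum_{T\text{ inner},\ T\not\subset\Pi}(\lambda-|T|).
\end{equation}
No triangle in the sum is large, so all its terms are nonnegative. Let $z_1,\dots,z_k$ be the vertices of $\Pi$ in counterclockwise order, and let $z_{k+1}:=z_1$. Then
\[
|\Pi|=\sum_{j=1}^kS_j,\qquad S_j:=\frac12\det(z_j-y,\,z_{j+1}-y).
\]
By Proposition \ref{structure}(ii), the points $y,z_j,z_{j+1}$ lie in a unit disc, so $S_j\le\lambda$ for every $j$. We distinguish two cases.

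\emph{Case 1: $S_j\le0$ for some $j$.} Then $|\Pi|\le\lambda(k-1)$, and \eqref{split} gives $\defe(x)\ge\Phi-5\lambda>0.6$.

\emph{Case 2: $S_j>0$ for every $j$.} Then the counterclockwise angles from $z_j-y$ to $z_{j+1}-y$ belong to $(0,\pi)$. Their sum is $2\pi$ times the winding number of the simple curve $\partial\Pi$ around $y$, so it equals $2\pi$. By Lemma \ref{fan}, applied to the points $z_j-y$, the bracket in \eqref{split} is nonnegative.

This proves that $\defe(x)\ge0$. Suppose now that $\defe(x)<\delta\le0.6$. We are then in Case 2, and each term of \eqref{split} is smaller than $\delta$. Given $\varepsilon'\in(0,\varepsilon]$, Lemma \ref{fan} shows that, for $\delta$ small enough, $k=6$ and the vertices of $\Pi$ lie within distance $\varepsilon'$ of those of a regular hexagon with side $a$.

If $d>6$, some triangle $T$ in the sum in \eqref{split} shares a side with $\Pi$, and the length of this side differs from $a$ by at most $2\varepsilon'$. Since $a<\sqrt3$, Lemma \ref{triangle} gives $\lambda-|T|\ge c(\mu)>0$, provided $\varepsilon'$ is small enough in terms of $\mu$. This is impossible if $\delta\le c(\mu)$. Hence $d=6$ and $P=\Pi$, so $x$ is $\varepsilon$-regular.
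\end{proof}

We now sum the defects.

\begin{proposition}\label{sum}
For every $t>2$,
\begin{equation}\label{global}
3\pi(t-2)^2+\sum_{x\in X\cap B_t}\defe(x)\le\Phi\,N(t)+6\lambda\big(N(t+2)-N(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
A triangle of $\T$ that meets $B_{t-2}$ has its three vertices in $B_t$, and it lies in the star of each of them. Hence
\[
\sum_{x\in X\cap B_t}|P(x)|\ge3\pi(t-2)^2 .
\]
Set $n(t):=\sharp(X\cap B_t)$. An edge with an endpoint in $B_t$ has both endpoints in $B_{t+2}$. By Euler's formula there are at most $3n(t+2)$ such edges, so
\[
\sum_{x\in X\cap B_t}(d(x)-6)\le6\big(n(t+2)-n(t)\big)\le6\big(N(t+2)-N(t)\big).
\]
Summing \eqref{defect} over $X\cap B_t$, we obtain \eqref{global}.
\end{proof}

\subsection{Optimality of the triangular lattice}

\begin{theorem}\label{main}
Let $0<\mu\le\frac18$. Every covering of the plane by unit discs with margin $\mu$ has lower density at least $\vartheta_\triangle(\mu)$. This value is attained by the triangular lattice with spacing $a$.
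\end{theorem}

\begin{proof}
Fix a positive integer $J$ and let $s>2J+2$. We apply \eqref{global} with $t=s-2j$ for $j=1,\dots,J$, and we discard the defects, which are nonnegative by Proposition \ref{positive}. When the $J$ inequalities are added, their last terms telescope, and we get
\[
3\pi J\,(s-2J-2)^2\le(J\Phi+6\lambda)\,N(s).
\]
Therefore
\[
\liminf_{s\to\infty}\frac{N(s)}{s^2}\ge\frac{3\pi J}{J\Phi+6\lambda}.
\]
As $J\to\infty$, the right-hand side tends to $3\pi/\Phi=\vartheta_\triangle(\mu)$. The last assertion is Lemma \ref{lattice}.
\end{proof}

\subsection{Rigidity of minimizers}

Adding finitely many discs preserves both the margin and the density, so minimizers are not unique. The next result shows that they all have the same local structure away from a negligible set of centres.

\begin{theorem}\label{rigid}
Let $0<\mu\le\frac18$, and consider a covering with margin $\mu$ and density $\vartheta_\triangle(\mu)$.
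\begin{itemize}
\item[(i)] For every Delaunay triangulation and every $\varepsilon>0$, the number of centres in $B_t$ that are not $\varepsilon$-regular is $o(t^2)$ as $t\to\infty$.
\item[(ii)] If the covering is periodic, then no disc is repeated and the centres form a congruent copy of the triangular lattice with spacing $a$.
\end{itemize}
\end{theorem}

\begin{proof}
By assumption $\Phi N(t)=3\pi t^2+o(t^2)$. Hence \eqref{global} yields
\[
\sum_{x\in X\cap B_t}\defe(x)=o(t^2),
\]
and (i) follows from Proposition \ref{positive}.

For (ii), choose $\T$ to be periodic. If some centre were not $\varepsilon$-regular, its translates would contradict (i). Thus every centre is $\varepsilon$-regular for every $\varepsilon>0$. It follows that $m\equiv1$ and that every star is a regular hexagon with side $a$. Each edge of $\T$ is a side of some star. Hence $\T$ is an edge-to-edge tiling by equilateral triangles with side $a$, which proves the claim.
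\end{proof}

\begin{remark}
The restriction $\mu\le\frac18$ comes from inequality \eqref{fivesix} below. That inequality compares the regular hexagon with a star in which $\Pi$ is a pentagon and one further triangle has the largest possible area $\lambda$. We do not claim that $\frac18$ is the true threshold.
\end{remark}

\appendix

\section{Auxiliary lemmas}\label{aux}

Here we prove the estimate used in Proposition \ref{positive}. Throughout, $\frac78\le\rho<1$. For $\theta\in[0,\frac\pi2]$ we set
\[
\alpha:=\frac\theta2,\qquad\beta:=\arcsin(\rho\sin\alpha),\qquad L(\theta):=\rho\cos\alpha+\cos\beta,\qquad F(\theta):=\frac12L(\theta)^2\sin\theta .
\]
Then $L(\frac\pi3)=a$ and $6F(\frac\pi3)=\Phi$. For $\theta>0$, direct differentiation gives
\begin{equation}\label{deriv}
F'(\theta)=F(\theta)(\cot\theta-\tan\beta),\qquad\partial_\rho L=\cos\alpha-\sin\alpha\tan\beta>0 .
\end{equation}
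We also write $F_5:=F(\frac{2\pi}5)$ and $\sigma:=-F'(\frac{2\pi}5)$.

\begin{lemma}\label{propF}
The function $F$ is strictly concave on $[0,\frac\pi2]$ and increasing on $[0,\frac\pi3]$. Moreover $F_5>1.165$, $\frac14\le\sigma\le\frac12$, and
\begin{equation}\label{fivesix}
\Phi-5F_5>1.305>\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square, we find
\[
F=\frac12\sin2\alpha+\frac{\rho^2}4\sin4\alpha+g(\alpha)\cos^2\alpha,\qquad g(\alpha):=\sin2\beta .
\]
On $0\le\alpha\le\frac\pi4$ the first term is strictly concave and the second is concave. The function $\beta$ is increasing in $\alpha$, and it is concave because $(d\beta/d\alpha)^2=1-(1-\rho^2)/\cos^2\beta$ decreases. As $0\le\beta\le\frac\pi4$, we get $g\ge0$, $g'\ge0$ and $g''\le0$. Hence
\[
(g\cos^2\alpha)''=g''\cos^2\alpha-2g'\sin2\alpha-2g\cos2\alpha\le0,
\]
and $F$ is strictly concave. At $\theta=\frac\pi3$ we have $\beta<\frac\pi6$, so $F'(\frac\pi3)>0$ by \eqref{deriv}. This gives the monotonicity.

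For $k=5,6$ we have
\[
\partial_\rho\big[kF(\tfrac{2\pi}k)\big]=k\sin\tfrac{2\pi}k\;L(\tfrac{2\pi}k)\;\partial_\rho L(\tfrac{2\pi}k).
\]
Both $L$ and $\partial_\rho L$ are positive and decreasing in $\theta$, and $6\sin\frac\pi3>5\sin\frac{2\pi}5$. Therefore $F_5$ and $\Phi-5F_5$ increase with $\rho$. For $\rho=\frac78$,
\[
L(\tfrac\pi3)=1.65699\ldots,\qquad L(\tfrac{2\pi}5)=1.56549\ldots,\qquad\Phi=7.1333\ldots,\qquad5F_5=5.8270\ldots,
\]
which proves \eqref{fivesix} and the bound on $F_5$.

Finally, $\sigma=F_5(\tan\beta-\cot\frac{2\pi}5)$, where now $\sin\beta=\rho\sin\frac\pi5>\frac12$. Hence $\sigma>\tan\frac\pi6-\cot\frac{2\pi}5>\frac14$. Both factors of $\sigma$ increase with $\rho$. For $\rho=1$ one has $F(\theta)=\sin\theta\,(1+\cos\theta)$, and then $\sigma=-\cos\frac{2\pi}5-\cos\frac{4\pi}5=\frac12$.
\end{proof}

We continue $F$ beyond $\frac{2\pi}5$ by its tangent line, setting
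\[
G(\theta):=\begin{cases}F(\theta)&\text{if }0\le\theta\le\frac{2\pi}5,\\[2pt]
F_5-\sigma\,(\theta-\frac{2\pi}5)&\text{if }\frac{2\pi}5\le\theta\le\pi .\end{cases}
\]
The function $G$ is concave on $[0,\pi]$ and strictly concave near $\frac\pi3$.

\begin{lemma}\label{corner}
Let $e,e'$ be unit vectors forming an angle $\theta\in[0,\pi]$, and let $r,r'\ge0$. If
\[
B_\rho\cap B(re,1)\cap B(r'e',1)\ne\emptyset,
\]
then $\frac12rr'\sin\theta\le G(\theta)$. For $\theta=\frac\pi3$, equality implies $r=r'=a$.
\end{lemma}

\begin{proof}
Let $p$ be a common point of the three discs. Set $t:=|p|\le\rho$ and $\nu:=\sqrt{1-t^2}>0$, and define $U,U'\in\R$ by
\[
\langle e,p\rangle=\nu\sinh U,\qquad\langle e',p\rangle=\nu\sinh U' .
\]
The condition $|re-p|\le1$ gives $r\le\langle e,p\rangle+\sqrt{\nu^2+\langle e,p\rangle^2}=\nu\exp U$, and in the same way $r'\le\nu\exp U'$. Moreover, with $\alpha=\theta/2$,
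\begin{equation}\label{sinh}
\nu\sinh\frac{U+U'}2\,\cosh\frac{U-U'}2=\frac12\langle e+e',p\rangle\le t\cos\alpha .
\end{equation}
Since $t\cos\alpha\ge0$, it follows that $\nu\sinh\frac{U+U'}2\le t\cos\alpha$, and hence
\begin{equation}\label{product}
\sqrt{rr'}\le\nu\exp\frac{U+U'}2\le t\cos\alpha+\sqrt{1-t^2\sin^2\alpha}.
\end{equation}

If $\theta\le\frac\pi2$, the right-hand side of \eqref{product} is strictly increasing in $t$, by the computation in \eqref{deriv}. Thus $\frac12rr'\sin\theta\le F(\theta)\le G(\theta)$. For $\theta=\frac\pi3$, equality forces $t=\rho$ and equality throughout \eqref{product}. Then \eqref{sinh} gives $U=U'$, so $r=r'=a$.

Let now $\theta\ge\frac\pi2$. The right-hand side of \eqref{product} equals $\sin\big(\alpha+\arcsin(t\sin\alpha)\big)/\sin\alpha$, which is at most $1/\sin\alpha$. Hence $\frac12rr'\sin\theta\le\cot\frac\theta2$. On $[\frac\pi2,\pi]$ this bound is convex and $G$ is affine, so it suffices to compare them at the endpoints. By Lemma \ref{propF},
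\[
G(\tfrac\pi2)>1.165-\tfrac\pi{20}>1,\qquad G(\pi)>1.165-\tfrac{3\pi}{10}>0,
\]
as required.
\end{proof}

\begin{lemma}\label{fan}
Let $k\ge3$, let $z_1,\dots,z_k\in\R^2\setminus\{0\}$, and set $z_{k+1}:=z_1$. Assume that the counterclockwise angles $\theta_j$ from $z_j$ to $z_{j+1}$ belong to $(0,\pi)$ and add up to $2\pi$, and that
\[
B_\rho\cap B(z_j,1)\cap B(z_{j+1},1)\ne\emptyset\qquad\text{for }j=1,\dots,k .
\]
Then
\begin{equation}\label{fanineq}
S:=\frac12\sum_{j=1}^k|z_j|\,|z_{j+1}|\sin\theta_j\le\Phi+\lambda(k-6).
\end{equation}
Moreover, for every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,\mu)>0$ with the following property. If the two sides of \eqref{fanineq} differ by less than $\delta$, then $k=6$ and $z_1,\dots,z_6$ lie within distance $\varepsilon$ of the consecutive vertices of a regular hexagon with side $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{corner} and Jensen's inequality,
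\[
S\le\sum_{j=1}^kG(\theta_j)\le k\,G\Big(\frac{2\pi}k\Big).
\]

If $k\ge7$, then $G(\frac{2\pi}k)\le F(\frac\pi3)=\frac\Phi6<\lambda$, and so
\[
S\le\Phi+\lambda(k-6)-\Big(\lambda-\frac\Phi6\Big).
\]

If $k\le5$, we use that $F_5+\frac{2\pi}5\sigma>1.165+\frac\pi{10}>\lambda$. Together with \eqref{fivesix}, this gives
\[
S\le5F_5-(5-k)\Big(F_5+\frac{2\pi}5\sigma\Big)\le5F_5-(5-k)\lambda\le\Phi+\lambda(k-6)-0.005 .
\]

If $k=6$, then $S\le6F(\frac\pi3)=\Phi$. This proves \eqref{fanineq}, and shows that its two sides differ by at least a positive constant depending only on $\mu$ when $k\ne6$.

It remains to treat near-equality for $k=6$. Write $z_j=r_je_j$ with $|e_j|=1$. If we also allow $r_j=0$ and $\theta_j\in\{0,\pi\}$, the data $(r_j,e_j,\theta_j)_{j=1}^6$ satisfying the assumptions form a compact set. On this set $S$ is continuous, and the above estimate still applies. If $S=\Phi$, the strict concavity of $G$ near $\frac\pi3$ forces $\theta_j=\frac\pi3$ for every $j$, and then Lemma \ref{corner} gives $r_j=a$ for every $j$. Thus $S=\Phi$ only for regular hexagons with side $a$, and the conclusion follows by compactness.
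\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} A.~Bezdek, W.~Kuperberg, Circle covering with a margin, \emph{Period. Math. Hungar.} \textbf{34} (1997), 3--16.

\bibitem{Bl} W.~J.~Blundon, Multiple covering of the plane by circles, \emph{Mathematika} \textbf{4} (1957), 7--16.

\bibitem{Da} L.~Danzer, Drei Beispiele zu Lagerungsproblemen, \emph{Arch. Math.} \textbf{11} (1960), 159--165.

\bibitem{DLF} L.~De Luca, G.~Friesecke, Crystallization in two dimensions and a discrete Gauss--Bonnet theorem, \emph{J. Nonlinear Sci.} \textbf{28} (2018), 69--90.

\bibitem{DNP} L.~De Luca, A.~Ninno, M.~Ponsiglione, Vectorial crystallization problems and collective behavior, arXiv:2008.03605.

\bibitem{ES} H.~Edelsbrunner, N.~R.~Shah, Incremental topological flipping works for regular triangulations, \emph{Algorithmica} \textbf{15} (1996), 223--241.

\bibitem{GFT} G.~Fejes T\'oth, Multiple packing and covering of the plane with circles, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{27} (1976), 135--140.

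\bibitem{FFK} G.~Fejes T\'oth, L.~Fejes T\'oth, W.~Kuperberg, Miscellaneous problems about packing and covering, arXiv:2202.11366; a chapter of \emph{Lagerungen: Arrangements in the Plane, on the Sphere, and in Space}, Springer, 2023.

\bibitem{LFT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.

\bibitem{Ke} R.~Kershner, The number of circles covering a set, \emph{Amer. J. Math.} \textbf{61} (1939), 665--671.

\end{thebibliography}

\end{document}
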